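# Revealed preference with arbitrary price misperception: income effects, transport, and preference recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can preferences be recovered from mistaken choices when nothing is known about the size or direction of the mistakes? Lanier, Polisson and Quah recover the preferences of a consumer who misperceives prices, assuming that utility is quasilinear and that perceived prices are distributed like true prices. We show that, with three or more goods, income effects can replace both assumptions. Suppose that perceived prices are independent of total expenditure, given true prices. Then, for an open and dense set of smooth preferences with normal goods, the distribution of prices and purchases identifies both the preference and the perceived prices. The dependence of perceived on true prices may be biased, random, singular and entirely unknown. When perceptions have smooth densities, two true price vectors generically suffice even if attention varies with income. We also give conditions under which the distributional assumption of Lanier, Polisson and Quah identifies every such preference, generic or not.

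## 1 Introduction

To say how much a consumer loses through her mistakes, one has to separate the mistakes from her tastes. This is usually done by assuming a setting in which she chooses correctly, or a specific model of how she errs. This paper shows that, for mistakes about prices, variation in income is generically enough.

An example shows the difficulty. A consumer has utility $\log x_1+\log x_2+\log x_3$ and takes good 1 to cost half of what it does. She equates her marginal rates of substitution to the price ratios she perceives and spends her whole budget, so her budget shares are always $(1/2,1/4,1/4)$. She could reach the same utility with about 5.5 percent less money. Yet her choices are exactly those of a rational consumer with utility $2\log x_1+\log x_2+\log x_3$.

Lanier, Polisson and Quah (2024), henceforth LPQ, approach this kind of ambiguity through the money pump. They show that the money an arbitrageur can extract from a consumer equals the least quasilinear utility she can be said to waste. The utility function attaining this minimum is her true one under two assumptions: her utility is quasilinear, and her perceived prices $\tilde p$ have the same distribution as the true prices $p$. The first assumption excludes income effects. The second excludes systematic errors, such as neglecting a tax or anchoring on a default price. What can be recovered without them?

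### 1.1 Income effects and identification

Our consumer follows the rule in the example, which is due to Gabaix (2014). With utility $U$ and budget $m$, she buys the bundle $x$ for which
$$\nabla U(x)\ \text{is proportional to}\ \tilde p,\qquad p\cdot x=m. \tag{1}$$
Every interior choice satisfies (1) for some $\tilde p$, so some restriction is needed. Ours is that $\tilde p$ is independent of $m$ given $p$. As in LPQ, the analyst sees the joint distribution of $(p,x)$.

Theorem 3.1 is the main result. Suppose there are at least three goods and $U$ lies in a fixed open and dense set. Then every smooth utility function with normal goods that is consistent with the data has the same marginal rates of substitution as $U$, throughout the interior of the set of purchased bundles. Nothing is assumed about the distribution of $\tilde p$ given $p$. The consumer need never be right, even on average.

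Cobb–Douglas and quasilinear utility are exceptional. Their income expansion paths are rays or parallel lines, which carry no information about tastes.

### 1.2 Attention that varies with income

Richer consumers may attend to prices differently. Theorem 3.2 allows for this when perceptions have smooth densities. For example, the location and scale of the errors in log prices may be unknown functions of income, and the errors may have an unknown shape. Choices at just two true price vectors still identify a generic preference.

### 1.3 Perceived prices distributed like true prices

Theorem 4.1 removes genericity by restoring LPQ's assumption that $\tilde p$ and $p$ have the same distribution. It identifies every smooth preference with normal goods in their models of lagged prices and inattention. In their model of forecast errors, it gives identification among analytic preferences whose marginal budget shares converge.

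### 1.4 Transport

At a given true price, the distributions of choices on successive budget planes are transported into one another along unobserved expansion paths. With two goods this transport is the monotone rearrangement. With more goods many transports have the same marginals, and the true one need not minimize any known cost, so Kantorovich duality does not apply.

We show instead that two different families of paths, generating the same data, must satisfy a differential equation from which the unknown distribution of perceptions has been eliminated. Sard's theorem shows that this equation must hold at two different true prices. The Slutsky conditions make the two equations independent, and a count of Taylor coefficients shows that a generic $U$ admits no solution. This identifies the paths, which is the main work. A short second application of the count passes from paths to preferences.

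### 1.5 Related Literature

**Price misperception.** Chetty, Looney and Kroft (2009) recover welfare by assuming that choices are optimal when prices are fully salient. Gabaix (2014) shows that Slutsky asymmetries reveal attention parameters, up to a common factor, when perceived prices are weighted averages of true and default prices. Abaluck and Adams-Prassl (2021) use related asymmetries in discrete choice. The idea that Slutsky symmetry helps to separate tastes from attention comes from these two papers.

Aguiar and Kashaev (2021) test utility maximization when misperceptions are correct on average. Quah and Tserenjigmid (2022) show, under a different budget rule, that such misperceptions can explain almost any finite dataset. We know of no earlier result that identifies preferences when the distribution of perceived prices given true prices is unrestricted.

**Nonparametric identification.** Brown and Matzkin (1998) and Matzkin (2008) identify structural functions by requiring residuals to be independent of exogenous variables. In their demand applications the residuals are independent of prices, whereas ours may depend on prices in any way. Chernozhukov et al. (2021) and Gunsilius (2023) handle multivariate unobservables through optimal transport restrictions. Generic identification through nonlinearity appears in Ekeland, Heckman and Nesheim (2004) and Chiappori and Ekeland (2009). Atkin et al. (2024) use Engel curves to replace missing prices under quasi-separability.

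**Methods.** Our count adapts the one indicated by Hilbert (1902) in his thirteenth problem. The last step of Theorem 4.1 is an ordinal form of Aleksandrov's uniqueness argument, as used by McCann (1995).

**Outline of the paper.** Section 2 sets out the model. Section 3 gives the generic identification theorems and a consistent estimator. Section 4 treats LPQ's distributional assumption, and Section 5 concludes. All proofs are in the Appendix.

## 2 A Model of Price Misperception

There are $L\ge2$ goods, and we write $d=L-1$. The consumption space is $X=\mathbb R^L_{++}$. Good $L$ is the numeraire, so prices lie in $P=\{p\in\mathbb R^L_{++}:p_L=1\}$, which we identify with $\mathbb R^d_{++}$. Smooth means $C^\infty$.

### 2.1 Utility and choice

**Definition 1.** A smooth function $U:X\to\mathbb R$ is *regular* if

1. $\nabla U\gg0$, and $D^2U$ is negative definite on the orthogonal complement of $\nabla U$;
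2. each set $\{y\in X:U(y)\ge U(x)\}$ is closed in $\mathbb R^L$;
3. the demand for each good has a strictly positive derivative with respect to income.

Let $\mathcal U$ be the set of regular utility functions, with the Whitney $C^\infty$ topology. For $U\in\mathcal U$ let
$$n_U(x)=\nabla U(x)/\partial_LU(x)\in P$$
be the vector of marginal rates of substitution.

Items 1 and 2 are the usual conditions under which demand is a diffeomorphism from $P\times(0,\infty)$ onto $X$ (Debreu, 1972). By item 3, each *expansion path* $n_U^{-1}(q)$ is a curve from the origin to infinity with a strictly positive tangent. Let $\xi_U(x)\gg0$ be the tangent at $x$, scaled to have last coordinate 1.

Each path crosses each budget plane once, transversally. Hence for every $p\in P$ the map
$$\Psi^U_p(x)=(n_U(x),\,p\cdot x)$$
is a diffeomorphism from $X$ onto $P\times(0,\infty)$. In particular, (1) has exactly one solution.

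### 2.2 The data and rationalizations

The data are the joint distribution $\pi_0$ of $(z,x)$. Here $z$ is an observed variable, with values in a Polish space, that includes the true price $p$. The leading case is $z=p$, but $z$ could also be the price history. We write $m=p\cdot x$ for expenditure, $\nu_0$ for the distribution of $x$, and $\operatorname{Spt}$ for the support of a measure.

**Assumption 1.** There is an open interval $I\subseteq(0,\infty)$ such that, for almost every $z$, the conditional distribution of $m$ is concentrated on $I$ and has full support in $I$.

The interval may be arbitrarily short, and expenditure may be correlated with prices.

**Definition 2.** A function $U\in\mathcal U$ *rationalizes the data with misperception* if $n_U(x)$ and $m$ are independent conditional on $z$.

Equivalently, the data are generated by (1) for some $\tilde p$ that is independent of $m$ given $z$. From now on we simply say that $U$ rationalizes the data.

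### 2.3 Examples

**Salience and anchoring.** The perceived price is an unknown function of $z$. The consumer may ignore part of a tax, or shade each price toward a default.

**Stale prices.** The perceived price is a past price, with a fixed or random lag, or a forecast drawn from past prices. These are LPQ's three models. They fit Definition 2 when $z$ is the price history and the lags and draws are independent of expenditure given $z$.

**Noisy perception.** Some or all prices are perceived with errors whose distribution depends on $z$ in an unknown way. If only some prices are affected, the distribution of $\tilde p$ given $p$ is singular.

## 3 Preference Recovery

### 3.1 Arbitrary misperception

**Theorem 3.1.** *Let $L\ge3$. There is an open and dense set $\mathcal U^*\subset\mathcal U$ with the following property. Let $\pi_0$ be any data that satisfy Assumption 1 and are rationalized by some $U\in\mathcal U^*$. Suppose that either*

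1. *$p$ has a density, and $\Omega$ is the interior of $\operatorname{Spt}(\nu_0)$; or*
2. *two prices $p^1\ne p^2$ have positive probability, and $\Omega$ is the interior of the intersection of the supports of $x$ given $p=p^1$ and given $p=p^2$.*

*Then every $V\in\mathcal U$ that rationalizes the data satisfies $n_V=n_U$ on $\Omega$.*

Only the true utility function is required to be generic. The set $\mathcal U^*$ does not depend on the data. The rival $V$ can be any regular utility function, paired with any distribution of perceived prices given $z$.

Suppose, in case 1, that $I=(0,\infty)$ and perceived prices have full support. Then $\Omega=X$, so $V$ is an increasing transformation of $U$. The analyst learns the entire preference and the perceived price $n_U(x)$ behind each purchase. She therefore also learns the money lost on that purchase, $p\cdot x-\min\{p\cdot y:U(y)\ge U(x)\}$.

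Three features of the theorem cannot be dispensed with.

* **Genericity.** If $U$ and $V$ have the same expansion paths, then $n_V$ is a function of $n_U$, so $V$ rationalizes any data that $U$ does. This applies to any two homothetic preferences.
* **Three goods.** Let $L=2$, and let $\varphi$ be an increasing diffeomorphism of $(0,\infty)$ that equals the identity outside a compact set. The solutions of $dx_2/dx_1=-\varphi(n_U(x))$ are the indifference curves of a regular $V$ with the same expansion paths as $U$. So the conclusion fails for every $U$.
* **A restriction on the role of income.** If $\tilde p$ may depend on $m$ arbitrarily, every $V$ explains the data, with $\tilde p=n_V(x)$.

The proof is local, and gives somewhat more than is stated. There is a nonzero polynomial in finitely many derivatives of $U$, depending only on $L$, that vanishes at every point of $\Omega$ at which $n_U$ is not identified. If $U$ is real analytic, it is therefore enough that this polynomial be nonzero at one bundle.

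### 3.2 Income-dependent misperception

Although some restriction on the role of income is necessary, it can be much weaker than independence.

**Definition 3.** A function is a *superposition of length at most $K$* near a point if it can be computed there from its variables in at most $K$ steps. Each step applies a smooth function of at most $L-1$ arguments to the variables or to the results of earlier steps. A *superposition* is one of some finite length.

When $L\ge3$, the arithmetic operations are permitted steps. At a given true price, the density $g(q,m)$ of perceived prices is a function of $L$ variables. It is a superposition if, for example,
$$(\log\tilde p_1,\dots,\log\tilde p_d)=a(m)+B(m)\varepsilon,$$
where $a$ and $B$ are smooth, $B$ is invertible, and $\varepsilon$ is independent of $m$ with a smooth positive density. Finite mixtures of such models, with weights depending smoothly on $m$, also qualify. None of these ingredients need be known, and all may differ across true prices.

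**Theorem 3.2.** *Let $L\ge3$. There is a residual, hence dense, set $\mathcal U^{**}\subset\mathcal U$ with the following property. Let $U\in\mathcal U^{**}$, $V\in\mathcal U$, $x^0\in X$ and $p^1\ne p^2$. Consider two consumers who follow (1), with utilities $U$ and $V$. Suppose that, for $a=1,2$ and all $m$ near $p^a\cdot x^0$,*

1. *they have the same distribution of choices from the budget $(p^a,m)$;*
2. *their perceived prices on this budget have densities $g_a(q,m)$ and $g'_a(q,m)$, which are positive superpositions near $\Psi^U_{p^a}(x^0)$ and $\Psi^V_{p^a}(x^0)$, respectively.*

*Then $n_V(x^0)=n_U(x^0)$.*

### 3.3 Asymptotics

Theorem 3.1 makes the minimum distance from independence estimator consistent (see Brown and Wegkamp, 2002, for this method). For a distribution $\pi$ of $(p,x)$, put $y=(p,n_V(x))$ and
$$C(V,\pi)=\int\Big|\mathbf E_\pi e^{i(a\cdot y+bm)}-\mathbf E_\pi e^{ia\cdot y}\,\mathbf E_\pi e^{ibm}\Big|^2\,d\mathcal N(a,b),$$
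where $\mathcal N$ is the standard normal distribution.

**Proposition 3.1.** *Let $L\ge 3$ and $z=p$. Let $(p^t,x^t)$ be stationary and ergodic with distribution $\pi_0$, where $p$ has a density and Assumption 1 holds. Suppose that $m$ is independent of $(p,n_U(x))$ for some $U\in\mathcal U^*$. Let $\mathcal K\subset\mathcal U$ contain $U$, and let $\{n_V:V\in\mathcal K\}$ be compact under locally uniform convergence. Let $U_T$ minimize $C(\cdot,\pi_T)$ over $\mathcal K$, where $\pi_T$ is the empirical distribution of $T$ observations. Then, almost surely, $n_{U_T}\to n_U$ locally uniformly on the interior of $\operatorname{Spt}(\nu_0)$.*

## 4 Recovery without Genericity

We say that $U$ has *convergent marginal shares* if $\xi_U/\|\xi_U\|$ converges along each expansion path as income tends to infinity. Homothetic utility functions have this property, as do those of the form $-\sum_\ell a_\ell x_\ell^{-\rho_\ell}$ with $a_\ell,\rho_\ell>0$.

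**Theorem 4.1.** *Let $L\ge2$, let Assumption 1 hold with $I=(0,\infty)$, let $U\in\mathcal U$ rationalize the data, and let $V\in\mathcal U$. Suppose that one of the following holds.*

1. *There are two goods.*
2. *Given $z$, the perceived price $n_U(x)$ has a purely atomic distribution.*
3. *The distribution of $(p,n_U(x))$ is not singular with respect to Lebesgue measure on $P\times P$, and $U$ and $V$ are real analytic with convergent marginal shares.*

*Then $V$ rationalizes the data if and only if the expansion paths of $U$ and $V$ through $x$ coincide for $\nu_0$-almost every $x$. If $V$ rationalizes the data and $n_V(x)$ has the same distribution as $n_U(x)$, then $n_V=n_U$ on $\operatorname{Spt}(\nu_0)$.*

The first conclusion describes exactly what the data reveal. The second applies whenever the distribution of perceived prices is known, and in particular under LPQ's assumption that it equals the distribution of true prices.

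Case 2 covers LPQ's lagged price and inattention models, with $z$ the price history. Case 3 covers their forecasting model when price shocks have a density. The analyst need not know the lag, the updating probability or the forecasting rule.

## 5 Conclusion

With three or more goods, a consumer's mistakes about prices can generically be separated from her tastes, without a setting in which she chooses correctly and without knowledge of the distribution of her errors.

The results have limits. They assume a single preference and the budget rule (1). They give consistency but no rate of convergence, and recovery is likely to be imprecise for nearly homothetic preferences. The exceptional set in Theorem 3.1 is defined by derivatives of high order, and we give no convenient test of whether a particular functional form avoids it. For such forms Theorem 4.1 is the more usable statement.

# Appendix

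## A Proofs

### A.1 Notation and standard results

The *jet* $j^NU(x)$ is the list of derivatives $U_\alpha=\partial^\alpha U(x)$ with $|\alpha|\le N$. Besides Sard's theorem and Poincaré recurrence, we use the following facts.

* **(F1)** Closures and polynomial images of semialgebraic sets are semialgebraic. Images do not increase dimension, while closures and injective images preserve it (Bochnak, Coste and Roy, 1998, Chapter 2).
* **(F2)** A semialgebraic correspondence with non-empty values has a semialgebraic selection (van den Dries, 1998, Chapter 6). The domain of a semialgebraic map is a finite disjoint union of smooth embedded submanifolds, on each of which the map is smooth (Bochnak, Coste and Roy, 1998, Chapters 2 and 9).
* **(F3)** With the Whitney topology, $C^\infty(X)$ is a Baire space. The functions whose $N$-jets avoid a given closed set form an open set. By Thom's transversality theorem, those whose $N$-jets avoid a given submanifold of codimension greater than $L$ form a residual set (Golubitsky and Guillemin, 1973, Chapter II).

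The set $\mathcal U$ is open in $C^\infty(X)$. Indeed, item 2 of Definition 1 passes from $U$ to any smooth $V$ with $U(x/2)<V(x)<U(2x)$. Item 1 is an open condition on 2-jets. So is item 3, which says that the kernel of $Dn_U$ contains a strictly positive vector.

Given $U,V\in\mathcal U$, we write $n,\xi,\Psi_p$ for the objects belonging to $U$, and use primes for those belonging to $V$. We treat $n$ as $\mathbb R^d$-valued when differentiating it. The derivative along $\xi$ is denoted $D_\xi$.

We use $(q,t)=(n(x),x_L)$ as coordinates on $X$. A *box* is an open subset of $X$ that has the form $O\times J$ in these coordinates, with $O$ a ball and $J$ an interval. We have
$$D_\xi=\partial_t,\qquad D_{\xi'}=\partial_t+Z\cdot\nabla_q,\qquad\text{where } Z=D_{\xi'}n.$$
Thus $Z(x)=0$ if and only if $\xi(x)=\xi'(x)$.

Let $\delta$ and $\Delta_p$ be the absolute Jacobian determinants of $x\mapsto(n(x),x_L)$ and of $\Psi_p$. The determinant of $D\Psi_p$ is linear in $p$ and vanishes when $p\cdot\xi=0$, so $\Delta_p=(p\cdot\xi)\delta$. Define
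$$R(p,x)=D_{\xi'}\log\frac{\Delta_p}{\Delta'_p}
=D_{\xi'}\log\frac{\delta}{\delta'}+\frac{p\cdot D_{\xi'}\xi}{p\cdot\xi}-\frac{p\cdot D_{\xi'}\xi'}{p\cdot\xi'}, \tag{2}$$
and let $Z_j=D_\xi^jZ$ and $R_j=D_\xi^jR$.

Each $Z_j$ is a fixed rational function of the derivatives of $U$ and $V$ of order at most $j+2$. Each $R_j$ is a fixed rational function of $p$ and the derivatives of order at most $j+3$.

### A.2 A transport result

Let $\gamma$ be the distribution of $(p,n(x))$. Let $\gamma_z$ and $\gamma_p$ be the distributions of $n(x)$ given $z$ and given $p$. Define a diffeomorphism of $P$ by
$$\Phi_{p,m}(q)=n'\big(\Psi_p^{-1}(q,m)\big).$$
Call $(p,x)$ *admissible* if $p\cdot x\in I$ and $(p,n(x))\in\operatorname{Spt}(\gamma)$. Almost every observation is admissible.

**Lemma 1.** *Let Assumption 1 hold, and let $U$ and $V$ both rationalize the data.*

*(a) For almost every $z$, the map $\Phi_{p,m}$ carries $\gamma_z$ to $\gamma'_z$ for all $m\in I$. The same holds with $p$ in place of $z$.*

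*(b) Suppose that $p\cdot x\in I$ on $P_0\times O\times J$, where $P_0\subset P$ is open and $O\times J$ is a box. Then for each $t\in J$,*
$$Z\cdot\nabla_q\gamma+R\gamma=0\quad\text{as distributions on }P_0\times O. \tag{3}$$

*(c) Suppose that $Z_k=\sum_{j<k}c_jZ_j$ on an open set $W$, with smooth $c_j$. Then*
$$G(p,x):=R_k(p,x)-\sum_{j<k}c_j(x)R_j(p,x) \tag{4}$$
*vanishes at every admissible pair with $x\in W$.*

*Proof.* (a) Consider the image of $\gamma_z$ under $\Psi_p^{-1}(\cdot,m)$ and the image of $\gamma'_z$ under $(\Psi'_p)^{-1}(\cdot,m)$. Both are versions of the distribution of $x$ given $(z,m)$. By Assumption 1, for almost every $z$ they agree on a dense set of $m\in I$. Both are weakly continuous in $m$, so they agree on all of $I$. Applying $n'$ gives the first claim, and averaging over $z$ given $p$ gives the second.

(b) By (a), for almost every $p$ there is a single measure $\lambda_p$ on $X$ that $\Psi_p$ carries to $\gamma_p\otimes dm|_I$ and $\Psi'_p$ carries to $\gamma'_p\otimes dm|_I$. In the coordinates $\Psi'_p$, the vector field $\xi'/(p\cdot\xi')$ is $\partial_m$. So for every smooth $\psi$ with compact support in $O\times J$, and almost every $p\in P_0$,
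$$0=\int\frac{D_{\xi'}\psi}{p\cdot\xi'}\,d\lambda_p=\iint\rho\,D_{\xi'}\psi\;dt\,d\gamma_p(q),\qquad \rho=\frac{p\cdot\xi}{p\cdot\xi'}.$$
Here we used $dm=(p\cdot\xi)\,dt$ along the paths of $U$. Replacing $\psi$ by $\psi/\rho$, and using $\int\partial_t\psi\,dt=0$, gives
$$\iint\big(Z\cdot\nabla_q\psi-\psi\,D_{\xi'}\log\rho\big)\,dt\,d\gamma_p(q)=0 .$$
Take $\psi=\psi_1(p,q)\psi_2(t)$ and integrate over $p$. Since $\psi_2$ is arbitrary and the coefficients are smooth, for each $t$ we obtain
$$Z\cdot\nabla_q\gamma+\big(\operatorname{div}_qZ+D_{\xi'}\log\rho\big)\gamma=0 .$$

The field $\xi'$ is a coordinate field for $(n',x_L)$, so it preserves the volume $\delta'dx=(\delta'/\delta)\,dq\,dt$. This says that $\operatorname{div}_qZ=D_{\xi'}\log(\delta/\delta')$, and (3) follows from (2).

(c) An admissible pair with $x\in W$ has a neighborhood as in (b), with $O\times J\subset W$. Because $\gamma$ does not depend on $t$, differentiating (3) in $t$ gives $Z_j\cdot\nabla_q\gamma+R_j\gamma=0$ for all $j$. Subtract from equation $k$ the combination of the earlier equations with coefficients $c_j$. This leaves $G\gamma=0$ for each $t$. Since $G$ is continuous, it vanishes on the support of $\gamma$. ∎

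### A.3 Counting results

Let $F$ be a function of $x$ and $(U_\alpha,V_\alpha)_{|\alpha|\le r}$. Its *symbol* is the pair of polynomials in $\eta\in\mathbb R^L$ given by
$$\Big(\sum_{|\alpha|=r}\frac{\partial F}{\partial U_\alpha}\eta^\alpha,\ \sum_{|\alpha|=r}\frac{\partial F}{\partial V_\alpha}\eta^\alpha\Big).$$

**Lemma 2.** *Let $L\ge3$ and $K\ge1$. There are an integer $N$ and a closed semialgebraic set $\Sigma_K$ of $N$-jets, of codimension greater than $L$, with the following property. Let $1\le r\le K$, and let $F_1,F_2$ be superpositions of length at most $K$ in the variables $x$ and $(U_\alpha,V_\alpha)_{|\alpha|\le r}$. Suppose that smooth functions $U,V$ solve $F_1=F_2=0$ near $x^0$. Let $M(\eta)$ be the $2\times2$ matrix whose rows are the symbols of $F_1$ and $F_2$ at $x^0$. If $\det M$ is not the zero polynomial, then $j^NU(x^0)\in\Sigma_K$.*

*Proof.* The polynomial $\det M$ is homogeneous of degree $2r\le2K$, so it is nonzero at some nonzero $\eta\in\{0,\dots,2K\}^L$. There are finitely many choices of $\eta$, of $r$, and of the pattern specifying which arguments enter each step of $F_1$ and $F_2$. It suffices to construct a set for one such choice, for every large $N$, and then take the union.

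Choose linear coordinates whose first coordinate is $\eta\cdot x$. This acts on jets by a linear isomorphism. In the new coordinates, $M=M(\eta)$ is the Jacobian matrix of $(F_1,F_2)$ with respect to $(\partial_1^rU,\partial_1^rV)$.

Let $\tau$ list the derivatives of order at most $N$ of the functions applied in the steps, each evaluated at the point where it is applied. There are at most $2K$ such functions, each of at most $d$ variables. So $\tau$ has at most $2K\binom{N+d}{d}$ entries.

By the chain rule, $M$ is a fixed polynomial function of $\tau$, and
$$\partial^\beta F_1(x^0)=\partial^\beta F_2(x^0)=0,\qquad 1\le|\beta|\le N-r, \tag{5}$$
are fixed polynomial equations in $(\tau,j^NU(x^0),j^NV(x^0))$. Here $\partial^\beta$ denotes the total derivative. Let $\mathcal S$ be the semialgebraic set defined by (5) and $\det M\ne0$.

Suppose that $r<|\alpha|\le N$ and $\alpha_1\ge r$, and take $\beta=\alpha-re_1$. Then (5) expresses $M\,(U_\alpha,V_\alpha)^\top$ in terms of $\tau$, derivatives of lower order, and derivatives of the same order with smaller first index. By induction on $(|\alpha|,\alpha_1)$, a point of $\mathcal S$ is determined by $\tau$, the derivatives with $\alpha_1<r$, and the two numbers $\partial_1^rU$ and $\partial_1^rV$. By (F1),
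$$\dim\mathcal S\le4K\binom{N+d}{d}+2 .$$

Project $\mathcal S$ onto the jet of $U$ and take the closure. The resulting set obeys the same bound. It lies in a space of dimension $\binom{N+L}{L}=\frac{N+L}{L}\binom{N+d}{d}$, so its codimension exceeds $L$ for large $N$. ∎

Define
$$\mathcal U_K=\{U\in\mathcal U: j^NU(x)\notin\Sigma_K\text{ for all }x\in X\}.$$
By (F2), $\Sigma_K$ is a finite union of submanifolds of codimension greater than $L$. By (F3), $\mathcal U_K$ is therefore open and dense in $\mathcal U$.

The function $\log(\Delta_p/\Delta'_p)$ has order two. Write its symbol as $(\sigma_p,-\sigma'_p)$.

**Lemma 3.** *If $\xi(x)\ne\xi'(x)$ and $p^1\ne p^2$, then $\sigma_{p^1}\sigma'_{p^2}-\sigma_{p^2}\sigma'_{p^1}$ is not the zero polynomial at $x$.*

*Proof.* Let $H=D^2U(x)$, and let $\Theta$ be the $L\times d$ matrix with columns $e_i-n_ie_L$. Then $Dn=\Theta^\top H/\partial_LU$. The matrix
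$$S=\Theta(\Theta^\top H\Theta)^{-1}\Theta^\top$$
is a multiple of the Slutsky matrix. It is symmetric and negative semidefinite, with kernel spanned by $n$.

The rows of $D\Psi_p$ are those of $Dn$, followed by $p$. The symbol $\sigma_p(\eta)$ is the derivative of $\log|\det D\Psi_p|$ as $H$ moves in the direction $\eta\eta^\top$. By Jacobi's formula it equals $\eta\cdot v$, where $v$ solves $Dn\,v=\Theta^\top\eta/\partial_LU$ and $p\cdot v=0$. The solution is $v=S\eta-\xi\,(p\cdot S\eta)/(p\cdot\xi)$, so
$$\sigma_p(\eta)=\eta\cdot S\eta-\frac{(\eta\cdot\xi)(p\cdot S\eta)}{p\cdot\xi}.$$
The same formula holds with primes.

Let $w'=p^2/(p^2\cdot\xi')-p^1/(p^1\cdot\xi')$. When $\eta\cdot\xi=0$ we have $\sigma_{p^1}=\sigma_{p^2}=\eta\cdot S\eta$, and hence
$$\sigma_{p^1}\sigma'_{p^2}-\sigma_{p^2}\sigma'_{p^1}=-(\eta\cdot S\eta)\,(\eta\cdot\xi')\,(\eta\cdot S'w').$$
It suffices to show that none of the three factors vanishes identically on $\xi^\perp$.

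The first is negative for every nonzero $\eta\in\xi^\perp$, because $n\cdot\xi>0$. The second does not vanish identically because $\xi'$ is not a multiple of $\xi$.

For the third, $w'$ is nonzero and orthogonal to $\xi'$. So it is not a multiple of $n'$, and $S'w'\ne0$. Since $S'w'$ is orthogonal to $n'\gg0$, it is not a multiple of $\xi\gg0$. ∎

### A.4 Section 3 Proofs

**Proof of Theorem 3.1.** Take $\mathcal U^*=\mathcal U_K$, where $K$ bounds the orders and lengths of the equations in Steps 3 and 4 below. It depends only on $L$. Let $U\in\mathcal U^*$ and $V\in\mathcal U$ rationalize the data. In Steps 1–3 we suppose that $\xi\ne\xi'$ somewhere in $\Omega$, and reach a contradiction.

**Step 1.** *There is a box $W=O\times J\subset\Omega$ on which $\xi\ne\xi'$ and (4) is defined, with $1\le k\le d$, such that the sets*
$$A(q)=\{p\in P:G(p,q,t)=0\text{ for all }t\in J\}$$
*have two properties. First, $A(q)$ is the common zero set of finitely many polynomials of bounded degree whose coefficients are smooth in $q$. Second, $p\in A(n(x))$ for every admissible $(p,x)$ with $x\in W$.*

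We use the following observation twice. Let $Y$ be a smooth map from an open subset of $X$ to a finite-dimensional vector space. Let $k\ge0$ be the largest integer such that $Y,\dots,D_\xi^{k-1}Y$ are linearly independent at some point. On a box around that point they remain independent, and $D_\xi^kY$ is a linear combination of them with smooth coefficients.

Apply this to $Z$ on $\Omega\cap\{\xi\ne\xi'\}$. We obtain a box on which $Z_0,\dots,Z_{k-1}$ are independent and $G$ is defined, with $1\le k\le d$.

By (2), the function $\hat G=(p\cdot\xi)^{k+1}(p\cdot\xi')^{k+1}G$ is a polynomial in $p$ of degree at most $2k+2$, with coefficients smooth in $x$. Apply the observation to its coefficient vector. On a smaller box $W=O\times J$ we obtain
$$\partial_t^s\hat G=\sum_{i<s}b_i(q,t)\,\partial_t^i\hat G$$
for some $s\ge0$ and smooth $b_i$.

For fixed $(p,q)$ this is a linear ordinary differential equation in $t$. Fix $t_0\in J$. Then $p\in A(q)$ if and only if $\partial_t^i\hat G(p,q,t_0)=0$ for all $i<s$, which is the first property.

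If $(p,x)$ is admissible, then so is $(p,y)$ for all $y$ near $x$ on the same path of $U$. By Lemma 1(c), $\hat G(p,n(x),\cdot)$ vanishes on a subinterval of $J$. By the differential equation it vanishes on all of $J$, which is the second property.

**Step 2.** *After shrinking $O$, there are smooth functions $p^1,p^2:O\to P$ such that $p^1(q)$ and $p^2(q)$ are distinct elements of $A(q)$.*

In case 2 of the theorem, each $(p^a,x)$ is admissible for a dense set of $x\in W$. By continuity, the two constant functions will do.

Consider case 1. By (F2), the space of coefficients of the polynomials in Step 1 splits into finitely many embedded submanifolds. On each of them, the common zero set in $P$

* is always empty; or
* is always a single point, depending smoothly on the coefficients; or
* always contains two distinct points that depend smoothly on the coefficients.

The preimages of these submanifolds are finitely many locally closed sets covering $O$, so one of them has non-empty interior. After shrinking $O$, one alternative holds throughout. We exclude the first two.

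Since $W$ is an open subset of $\operatorname{Spt}(\nu_0)$, the event $x\in W$ has positive probability. So admissible pairs with $x\in W$ exist, and $A$ is not always empty.

Suppose that $A(q)=\{f(q)\}$ with $f$ smooth. Take an admissible $(p^0,x^0)$ with $x^0\in W$, and a neighborhood as in Lemma 1(b) whose box lies in $W$. By Step 1, $(p-f(q))\gamma=0$ there. Applying $Z\cdot\nabla_q$ and using (3),
$$0=-(Df\,Z)\gamma-R\,(p-f(q))\gamma=-(Df\,Z)\gamma .$$
Hence $Df(n(x^0))Z(x^0)=0$. Since $Z(x^0)\ne0$, the price $p^0=f(n(x^0))$ is a critical value of $f$.

By Sard's theorem the critical values form a Lebesgue null set. We have shown that $p$ lies in this set with positive probability, which is impossible because $p$ has a density.

**Step 3.** *$\xi=\xi'$ on $\Omega$.*

By Step 2, $U$ and $V$ solve the two equations
$$F_a:=G\big(p^a(n(x)),x\big)=0\quad\text{on }W,\qquad a=1,2 .$$
Fix $x^0\in W$. Near $x^0$, Cramer's rule expresses the $c_j$ as rational functions of $Z_0,\dots,Z_k$. So each $F_a$ is a rational function of the derivatives of $U$ and $V$ and of the coordinates of $p^a(n)$, drawn from a finite list that depends only on $L$. Each coordinate of $p^a$ is a smooth function of $d$ variables. Thus $F_a$ is a superposition of length bounded in terms of $L$.

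Its order is $r=k+3$. Derivatives of this order occur only in $R_k=D_\xi^kD_{\xi'}\log(\Delta_p/\Delta'_p)$. Therefore the symbol of $F_a$ is
$$(\eta\cdot\xi)^k(\eta\cdot\xi')\,\big(\sigma_{p^a}(\eta),\,-\sigma'_{p^a}(\eta)\big),\qquad p^a=p^a(n(x^0)).$$
By Lemma 3, the determinant of the two symbols is a nonzero polynomial. Lemma 2 gives $j^NU(x^0)\in\Sigma_K$, contrary to $U\in\mathcal U_K$.

**Step 4.** *If $U\in\mathcal U_K$ and $\xi=\xi'$ on an open set, then $n=n'$ on that set.*

On any box in the set, $D_\xi n'=0$, so $n'=\varphi(n)$ for a smooth $\varphi$. The matrix $D\varphi$ is invertible because $Dn'$ has rank $d$.

The $d$ equations $n'_i-\varphi_i(n)=0$ are superpositions of order one and bounded length. With $\Theta$ as in Lemma 3, put $b=\Theta^\top\eta$. The symbols form a $d\times2$ matrix with columns
$$-\frac{D\varphi\,b}{\partial_LU}\qquad\text{and}\qquad\frac{b+\eta_L(n-n')}{\partial_LV}.$$
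As $\eta$ varies, $(b,\eta_L)$ ranges over all of $\mathbb R^d\times\mathbb R$.

Suppose that $n\ne n'$ at $x^0$. Since $d\ge2$, we can choose $b$ so that $D\varphi\,b$ and $n-n'$ are linearly independent. For large $\eta_L$ the two columns are then independent. So some two of the equations satisfy the hypothesis of Lemma 2, and $j^NU(x^0)\in\Sigma_K$, a contradiction.

Steps 3 and 4 prove the theorem. ∎

The argument applies equally to any open subset of $\Omega$ on which $j^NU$ avoids $\Sigma_K$. A semialgebraic set of positive codimension lies in the zero set of a nonzero polynomial. This proves the claim at the end of Section 3.1.

**Proof of Theorem 3.2.** Take $\mathcal U^{**}=\bigcap_K\mathcal U_K$. Integrate the two choice distributions over $m$ and compare their densities on $X$. On a neighborhood $W$ of $x^0$, for $a=1,2$,
$$\log\frac{\Delta_{p^a}(x)}{\Delta'_{p^a}(x)}+\log g_a(n(x),p^a\cdot x)-\log g'_a(n'(x),p^a\cdot x)=0 .$$
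For small $W$, these equations are superpositions of some finite length. The last two terms involve only first derivatives of $U$ and $V$, so the symbols are $(\sigma_{p^a},-\sigma'_{p^a})$.

If $\xi\ne\xi'$ at some point of $W$, then Lemmas 2 and 3 contradict $U\in\mathcal U^{**}$. Hence $\xi=\xi'$ on $W$, and Step 4 above gives $n=n'$ on $W$. ∎

**Proof of Proposition 3.1.** By the ergodic theorem, almost surely $\pi_T\to\pi_0$ weakly on $P\times X$. Fix such a sample path.

Suppose that $n_{U_T}\to n_V$ locally uniformly along a subsequence, with $V\in\mathcal K$. Tightness and dominated convergence give
$$C(V,\pi_0)=\lim C(U_T,\pi_T)\le\lim C(U,\pi_T)=0 .$$
So $m$ is independent of $(p,n_V(x))$, and $V$ rationalizes the data. By Theorem 3.1, $n_V=n_U$ on the interior of $\operatorname{Spt}(\nu_0)$. By compactness, every subsequence has a further subsequence of this kind, which proves the claim. ∎

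### A.5 Section 4 Proofs

**Proof of Theorem 4.1.** If the paths through almost every $x$ coincide, then $n'(x)$ is almost surely a function of $n(x)$, so $V$ rationalizes the data.

Conversely, let $V$ rationalize the data. Each path meets each plane $\{p\cdot x=m\}$ exactly once. So $n^{-1}(q)$ is a path of $V$ whenever $\Phi_{p,m}(q)$ is constant in $m$.

**Step 1.** *The paths coincide almost surely in cases 1 and 2.*

Fix $z$ as in Lemma 1(a). In case 1, $\Phi_{p,m}^{-1}\circ\Phi_{p,1}$ is a diffeomorphism of $(0,\infty)$ that preserves $\gamma_z$. It is increasing, by continuity in $m$. Any point that it moves has a neighborhood with pairwise disjoint iterates, and this neighborhood must have probability zero. So $\Phi_{p,m}(q)=\Phi_{p,1}(q)$ for all $q\in\operatorname{Spt}(\gamma_z)$ and all $m$.

In case 2, let $q$ be an atom of $\gamma_z$. Then $m\mapsto\Phi_{p,m}(q)$ is continuous and takes values in the countable set of atoms of $\gamma'_z$. So it is constant.

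**Step 2.** *In case 3, if $\xi\not\equiv\xi'$, then*
$$\big[D_\xi\xi\equiv0\ \text{ or }\ D_{\xi'}\xi\equiv0\big]\quad\text{and}\quad\big[D_{\xi'}\xi'\equiv0\ \text{ or }\ D_\xi\xi'\equiv0\big]. \tag{6}$$

Let $k\ge1$ be the largest integer such that $Z_0,\dots,Z_{k-1}$ are independent somewhere. By analyticity, they are independent on an open set $W$ whose complement is null. The function $G$ in (4) is defined and analytic on $P\times W$.

Since $\gamma$ is not singular, the admissible pairs have positive Lebesgue measure. By Lemma 1(c) and analyticity, $G\equiv0$ on $P\times W_0$ for some component $W_0$ of $W$.

Fix $x\in W_0$, where $\xi\ne\xi'$. The function $G(\cdot,x)$ is rational and homogeneous of degree zero, so it is the zero rational function on $\mathbb R^L$. By (2), its only term with a pole of order $k+1$ along $p\cdot\xi=0$ is
$$(-1)^kk!\,\frac{(p\cdot D_{\xi'}\xi)(p\cdot D_\xi\xi)^k}{(p\cdot\xi)^{k+1}}.$$
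The numerator must therefore vanish on $\xi^\perp$. So $D_{\xi'}\xi$ or $D_\xi\xi$ is a multiple of $\xi$. That vector is zero, since its last coordinate is zero.

The pole along $p\cdot\xi'=0$ shows in the same way that $D_{\xi'}\xi'$ or $D_\xi\xi'$ is zero at $x$. These alternatives hold at every point of $W_0$, and analyticity on the connected set $X$ gives (6).

**Step 3.** *In case 3, $\xi\equiv\xi'$.*

Suppose not, so that (6) holds. We first show that $D_{\xi'}\xi'\equiv0$. If this fails, then $D_\xi\xi'\equiv0$, so $\xi'=\beta(n(x))$ for a smooth function $\beta$.

Fix a price $p$ for which Lemma 1(a) holds and $\gamma_p$ is not singular. Along a path of $V$, parametrized by $m=p\cdot x$, the variable $q=n(x)$ satisfies
$$\frac{dq}{dm}=\frac{Z}{p\cdot\beta(q)}. \tag{7}$$
By (6) there are two possibilities.

* If $D_{\xi'}\xi\equiv0$, the two vector fields commute, so $D_\xi Z=D_{\xi'}D_\xi n=0$. Then $Z$ depends only on $q$, and (7) is autonomous in the time $s=m-1$.
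* If $D_\xi\xi\equiv0$, the paths of $U$ are rays from the origin. Then $n$ is homogeneous of degree 0 and $Z=Dn\,\beta(n)$ is homogeneous of degree $-1$. So (7) is autonomous in the time $s=\log m$.

In either case the flow of (7) is $h_s=\Phi_{p,m}^{-1}\circ\Phi_{p,1}$ for $s\ge0$, and it preserves $\gamma_p$. By Poincaré recurrence, for $\gamma_p$-almost every $q$ there are times $s_i\to\infty$ with $h_{s_i}(q)\to q$. Then
$$\beta(h_s(q))=\lim_i\beta(h_{s+s_i}(q))\qquad\text{for every }s\ge0 .$$
Since $V$ has convergent marginal shares, the direction of the right side does not depend on $s$. As $\beta_L=1$, it follows that $\beta(h_s(q))$ is constant.

Hence $D_{\xi'}\xi'=D\beta(q)Z$ vanishes at $\Psi_p^{-1}(q,1)$. In both possibilities $Z$ changes only by a scalar factor along $n^{-1}(q)$, so $D_{\xi'}\xi'$ vanishes on that whole path. These paths fill a set of positive Lebesgue measure, because $\gamma_p$ is not singular. By analyticity, $D_{\xi'}\xi'\equiv0$ after all.

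Condition (6) is symmetric in $U$ and $V$, and $\gamma'_p$ is a diffeomorphic image of $\gamma_p$. So the same argument gives $D_\xi\xi\equiv0$. Both families of paths therefore consist of the rays from the origin, which contradicts $\xi\not\equiv\xi'$.

**Step 4.** *If $q=n(x)$ and $q'=n'(x)$ have the same distribution, then $q=q'$ almost surely.*

Let $e$ and $e'$ be the expenditure functions of $U$ and $V$. For $u\in U(X)$ and $v\in V(X)$ let
$$B_{u,v}=\{w\in P:e(w,u)<e'(w,v)\}.$$

Take an $x$ through which the two paths coincide. Let $y$ and $y'$ be the points of the common path with $U(y)=u$ and $V(y')=v$. Then $q\cdot y=e(q,u)$ and $q'\cdot y'=e'(q',v)$.

If $q\in B_{u,v}$, then $q\cdot y<e'(q,v)$, so $V(y)<v$ and therefore $y\ll y'$. It follows that $U(y')>u$, so $e(q',u)<q'\cdot y'=e'(q',v)$. We have shown that, almost surely,
$$q\in B_{u,v}\ \Longrightarrow\ q'\in B_{u,v}.$$
The two events have equal probability. So, almost surely, the converse implication holds for all rational $(u,v)$ at once.

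Now suppose that $q\ne q'$, and put $u=U(x)$ and $v=V(x)$. The bundle $x$ is not cost minimizing for $V$ at $q$, nor for $U$ at $q'$. Hence
$$e'(q,v)<q\cdot x=e(q,u),\qquad e(q',u)<q'\cdot x=e'(q',v).$$
The strict inequalities between $e$ and $e'$ persist at nearby rational $(u,v)$, where they give $q'\in B_{u,v}$ and $q\notin B_{u,v}$. So $q\ne q'$ has probability zero. By continuity, $n=n'$ on $\operatorname{Spt}(\nu_0)$. ∎
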